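\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{notation}[thm]{Notation}

\newcommand{\p}{{\mathbb P}}
\renewcommand{\a}{{\mathbb A}}
\newcommand{\maps}{\operatorname{Map}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\simb}{\stackrel{bir}{\sim}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title{Quadratic maps from the plane to a quadric fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note gives a short proof of Koll\'ar's description of the quadratic
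maps from $\p^2$ to a 4-dimensional quadric \cite{kol}.

Let $Q^n=(q=0)\subset\p^{n+1}$ be a smooth quadric over a field $k$.
Consider the nonzero $(n+2)$-tuples $\Phi$ of degree $d$ forms in $r+1$
variables that satisfy $q(\Phi)=0$. Up to scalars, they make up a projective
algebraic set $\maps_d(\p^r,Q^n)$. Each $\Phi$ defines a rational map
$\p^r\dashrightarrow Q^n$. We call $\Phi$ a {\it morphism} if its entries have
no common zero, and a superscript $\circ$ denotes the open subset of morphisms.
A {\it Veronese surface} is the image of $\p^2$ in $\p^5$ under the complete
linear system of conics.

The geometric form of the result is \cite[Thm.3]{kol}.

\begin{thm}\label{geom.thm}
Let $k$ be algebraically closed, of characteristic $\neq 2$, and let
$A,B\subset Q^4$ be disjoint planes. Then $\maps_2(\p^2,Q^4)$ has exactly five
irreducible components. Each of them is birational to $\p^{20}$, and the
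morphisms are dense in it. The class $\Phi_*[\p^2]$ and the image of these
morphisms are as follows.
\begin{enumerate}
\item (Veronese) Two components have classes $3[A]+[B]$ and $[A]+3[B]$.
The image is a Veronese surface.
\item (Projected Veronese) One component has class $2[A]+2[B]$.
The image is a singular projection of a Veronese surface.
\item (Quadruple plane) Two components have classes $4[A]$ and $4[B]$.
The image is a plane.
\end{enumerate}
\end{thm}

Write $\maps_V$, $\maps_{PV}$ and $\maps_{QP}$ for the unions of the components
of these three types. They are defined over any field of definition of $Q^4$,
and their arithmetic is given by \cite[Thm.4, Props.5--6]{kol}.
Below, $\simb$ is birational equivalence over $k$ and $\OG(\p^m,Q^n)$ is the
variety of $m$-planes in $Q^n$.

\begin{thm}\label{arith.thm}
Let $k$ be any field of characteristic $\neq 2$. Let $\Delta$ be the
determinant of $q$ and $T:=(t^2+\Delta=0)\subset\a^1$.
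\begin{enumerate}
\item $\maps_V\simb T\times Q^4\times\p^{16}$.
The set $\maps_V^\circ(k)$ is nonempty iff $-\Delta$ is a square and
$Q^4(k)\neq\emptyset$. In that case $\maps_V\simb\p^{20}\amalg\p^{20}$.
\item $\maps_{PV}\simb\OG(\p^1,Q^4)\times\p^{15}$.
The set $\maps_{PV}^\circ(k)$ is nonempty iff $Q^4$ contains a line defined
over $k$, that is, iff $q$ has anisotropic rank $\leq 2$.
In that case $\maps_{PV}\simb\p^{20}$.
\item $\maps_{QP}\simb\OG(\p^2,Q^4)\times\p^{17}$.
The set $\maps_{QP}^\circ(k)$ is nonempty iff $q$ is split.
In that case $\maps_{QP}\simb\p^{20}\amalg\p^{20}$.
\end{enumerate}
\end{thm}

The proof in \cite{kol} lists the degenerate maps according to their images and
discards the small families by counting dimensions. For the Veronese
components, which are the hard part, it links a pointed Veronese surface to the
union of a quadric surface and two planes. It then determines the birational
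type of a component of the symmetric square of $\OG(\p^2,Q^4)$.

We replace these steps by two observations. First, a degenerate map lies in a
tangent hyperplane, where the equation becomes $y_2y_3=y_4y_5$ and is solved by
unique factorization. Second, write
$$
\Phi=\gamma(u,v)+w\,\eta(u,v)+w^2f.
$$
The pair $(\gamma,\eta)$ is a parametrized conic together with a solution of
some linear equations, so such pairs are birational to $Q^4\times\p^{16}$.
The last coefficient $f$ satisfies five linear equations and one quadratic
equation. A reflection interchanges the two solutions, so a determinant tells
them apart. This accounts for the factor $T$.

Several ingredients are known. The description of the quadrics through a
Veronese surface by cofactors is classical; see \cite[p.188]{se-ro}. It is
used in \cite[Sec.6]{kol} to classify maps up to coordinate changes, and
Kanemitsu and Tanaka \cite[Lem.2.4]{ka-ta} list the ranks of these quadrics in
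the same way as we do. The class of a Veronese surface is also classical (see
\cite[Sec.2]{ehp}); we find it by intersecting with a plane, as in
\cite[Lem.2.5]{ka-ta}. The flag and the normal form in (\ref{pv.prop}) and the
argument for quadruple planes come from \cite[Prop.11 and Sec.4]{kol}.
Over ${\mathbb C}$, the morphisms of class $2[A]+2[B]$ were described by
El~Mazouni, Laytimi and Nagaraj \cite{eln} using vector bundles.
Skopenkov and Krasauskas \cite{sk-kr} suggest quaternionic factorization as
another route to the real case; it is not needed here.

The lemma that we use to parametrize conics works in every degree. As a
by-product it gives a quick proof of \cite[Thm.1]{kol}, with a division of
polynomials in place of the ruled surfaces used there.

\begin{thm}\label{curve.thm}
Let $n\geq 3$ and let $k$ be any field. Then $\maps_d(\p^1,Q^n)$ is birational
to $Q^n\times\p^{nd}$ for even $d$, and to $\OG(\p^1,Q^n)\times\p^{nd-n+3}$ for
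odd $d$.
\end{thm}

\begin{notation}\label{not.say}
We view $q$ as a form on a vector space $W$ and set
$y\cdot y':=q(y+y')-q(y)-q(y')$. Algebraic sets carry their reduced structure.
If a connected group acts on an algebraic set, then an open subset that meets
every geometric orbit is dense; we use this for changes of coordinates on
$\p^1$ and $\p^2$.

From Section \ref{sec.pull} on, the characteristic is not $2$ and $Q:=Q^4$.
The determinant of $\sum a_{ij}y_iy_j$, where $a_{ij}=a_{ji}$, is
$\det(a_{ij})$. Besides the Witt decomposition, we use the following textbook
facts. If $q$ is split, then $Q$ is the Grassmannian of lines in $\p^3$ and
$\OG(\p^2,Q)\cong\p^3\amalg\p^3$. The classes $[A],[B]$ of the two families of
planes are a basis of the 2-cycles modulo numerical equivalence, with
$A^2=B^2=1$ and $A\cdot B=0$. A reflection interchanges them. Over $\bar k$,
the group $\SO(q)$ is connected and transitive on $Q$.
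\end{notation}

\section{Conics and other maps of $\p^1$}\label{sec.curves}

For $d\geq 2$, let $U_d\subset\maps_d(\p^1,Q^n)$ be the open set where
$\Phi(1,0)\cdot\Phi(0,1)\neq0$. Theorems \ref{geom.thm}--\ref{arith.thm} need
only the case $d=2$ of the next lemma. Since $\maps_0(\p^1,Q^n)=Q^n$, that case
says that $U_2\simb Q^n\times\p^{2n}$.

\begin{lem}\label{descent.lem}
$U_d$ is isomorphic to a dense open subset of
$Q^n\times Q^n\times\maps_{d-2}(\p^1,Q^n)$, and
$U_d\simb\maps_{d-2}(\p^1,Q^n)\times\p^{2n}$.
\end{lem}

Proof. Set $p:=\Phi(1,0)$ and $p':=\Phi(0,1)$. Write $\Phi=xp+x'p'+y$, where
$x,x'$ are forms in $u,v$ and $y$ takes values in $\langle p,p'\rangle^\perp$.
Then $uv\mid y$, so the equation $(p\cdot p')xx'+q(y)=0$ gives
$u^2v^2\mid xx'$. Since $v\nmid x$ and $u\nmid x'$, we get a solution of degree
$d-2$,
$$
\Psi:=\frac{x}{u^2}\,p+\frac{x'}{v^2}\,p'+\frac{y}{uv}.
$$
Multiplying back recovers $\Phi$. The triples $(p,p',\Psi)$ that arise are
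exactly those for which $p\cdot p'$, $\Psi(1,0)\cdot p'$ and $\Psi(0,1)\cdot p$
are nonzero, and this open set is dense.

Over the function field of any component of $\maps_{d-2}(\p^1,Q^n)$, the quadric
has the point $\Psi(1,0)$. Projection from it makes both factors $Q^n$
rational. \qed

\begin{say}[Proof of Theorem \ref{curve.thm}]
The case $d=0$ is clear. A general map of degree 1 is a line with a
parametrization, so $\maps_1(\p^1,Q^n)\simb\OG(\p^1,Q^n)\times\p^3$.
By Lemma \ref{descent.lem} and induction, it remains to show that $U_d$ is
dense for $d\geq2$. We check this over $\bar k$.

There are $2d+1$ equations in $\p^{(n+2)(d+1)-1}$, so every component has
dimension at least $n(d+1)$. A component that misses $U_d$ is
$\GL_2$-invariant, so its members satisfy $\Phi(s)\cdot\Phi(s')=0$ for all
$s,s'$. The image of each member therefore spans a linear space
$\p^m\subset Q^n$, where $m\leq d$ and $2m\leq n$. Recall that
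$\dim\OG(\p^m,Q^n)=\frac12(m+1)(2n-3m)$. For fixed $m$, such maps thus form a
family of dimension at most
$$
\tfrac12(m+1)(2n-3m)+(m+1)(d+1)-1=n(d+1)-(n-m-1)(d-m)-\tbinom m2 .
$$
This is less than $n(d+1)$ when $n\geq3$ and $d\geq2$, a contradiction. \qed
\end{say}

\section{Pulling back the quadratic form}\label{sec.pull}

Let $E$ be the 6-dimensional space of symmetric $3\times3$ matrices
$X=(x_{ij})$, and let ${\mathbf u}=(u,v,w)^t$. Every $\Phi\in\maps_2(\p^2,Q)$
can be written as $\Phi({\mathbf u})=\phi({\mathbf u}{\mathbf u}^t)$ for a unique
linear map $\phi:E\to W$. Its image $\im\phi$ is the span of the values of
$\Phi$.

\begin{lem}\label{pull.lem}
There is a unique symmetric $3\times 3$ matrix $C$ such that
$$
q\bigl(\phi(X)\bigr)=q_C(X):=\tr(C\adj X).
$$
If $C$ has rank $0,1,2,3$, then $q_C$ has rank $0,3,4,6$ respectively.
In particular, $q\circ\phi$ never has rank $5$. Moreover,
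$$
\Delta\,(\det\phi)^2=\det q_C=-\tfrac14(\det C)^2.
\eqno{(\ref{pull.lem}.1)}
$$
\end{lem}

Proof. The substitution $X={\mathbf u}{\mathbf u}^t$ maps the 21-dimensional
space of quadratic forms on $E$ onto the 15-dimensional space of ternary
quartics. The six entries of $\adj X$ are independent and lie in the kernel, so
they are a basis of it. The form $q\circ\phi$ lies in the kernel, and this
gives $C$.

Replacing ${\mathbf u}$ by $g{\mathbf u}$ replaces $C$ by
$(\det g)^2g^{-1}C(g^{-1})^t$ and multiplies each term of (\ref{pull.lem}.1) by
$(\det g)^8$. Thus, up to a scalar, $C$ is a quadratic form on the space of
linear forms in $u,v,w$. After a coordinate change over the ground field we may
assume that $C=\diag(a,b,c)$. Then
$$
q_C=a(x_{22}x_{33}-x_{23}^2)+b(x_{11}x_{33}-x_{13}^2)+c(x_{11}x_{22}-x_{12}^2),
\eqno{(\ref{pull.lem}.2)}
$$
from which we read off the ranks and the determinant. \qed
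\medskip

Let $R_i\subset\maps_2(\p^2,Q)$ be the locus where $\rank\phi=i$. Thus $R_6$
consists of the isomorphisms onto Veronese surfaces in $Q$. Let $Z$ be the
closed set of maps whose image lies in a plane of $Q_{\bar k}$.
We show in (\ref{final.say}) that $\maps_V$, $\maps_{PV}$ and $\maps_{QP}$ are
$\overline{R}_6$, $\overline{R}_5$ and $Z$.

\section{Degenerate maps}\label{sec.deg}

\begin{lem}\label{factor.lem}
Let $k$ be algebraically closed. Then $R_5$ is irreducible and contains a
morphism, and $\maps_2(\p^2,Q)=R_6\cup\overline{R}_5\cup Z$.
Every morphism outside $R_6\cup Z$ has singular image.
\end{lem}

Proof. Assume that $\rank\phi\leq5$. Then $(\im\phi)^\perp$ contains a nonzero
isotropic vector $p$. Indeed, otherwise $\im\phi$ would be a nondegenerate
hyperplane and $q\circ\phi$ would have rank 5.

Write $q=y_0y_1+y_2y_3-y_4y_5$ and use $\SO(q)$ to move $p$ to
$(1{:}0{:}\cdots{:}0)$. The entries of $\Phi$ then satisfy $y_1=0$ and
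$y_2y_3=y_4y_5$. By unique factorization,
$$
\Phi=(h:0:\ell_1m_1:\ell_2m_2:\ell_1m_2:\ell_2m_1),
\eqno{(\ref{factor.lem}.1)}
$$
where $h$ is quadratic and the degrees of the $\ell_i$ and the $m_j$ are
$(0,2)$, $(2,0)$ or $(1,1)$. In the first two cases $\Phi\in Z$.

The maps (\ref{factor.lem}.1) with linear $\ell_i,m_j$, together with their
$\SO(q)$-translates, form an irreducible set $F$ on which $\rank\phi\leq5$.
Since $\rank\phi\leq 3$ on $Z$, the locus $R_5$ is contained in $F$, and it is
open in $F$. It contains the morphism $(u^2+v^2:0:uv:w^2:uw:vw)$. So $R_5$ is
irreducible and $F\subset\overline{R}_5$.

Finally, let (\ref{factor.lem}.1) be a morphism with linear $\ell_i,m_j$. Then
$\ell_1,\ell_2$ are independent, since otherwise they have a common zero with
$h$. The same holds for $m_1,m_2$. If the two pencils coincide, then in suitable
coordinates the entries of $\Phi$ span $\langle h,u^2,uv,v^2\rangle$, and the
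image is a quadric cone. If they differ, the entries span
$\langle h,uv,uw,vw,w^2\rangle$. Then $\Phi$ is finite and birational onto its
image but has degree 2 on the line $(w=0)$, so the image is not normal. \qed
\medskip

Thus the singular projections in Theorem \ref{geom.thm} include the doubly
covered quadric cones.

\begin{prop}\label{pv.prop}
$\overline{R}_5\simb\OG(\p^1,Q)\times\p^{15}$. There is a morphism in
$\overline{R}_5(k)$ iff $Q$ contains a $k$-line, and then
$\overline{R}_5\simb\p^{20}$.
\end{prop}

Proof. Let $\Phi\in R_5$. Then $q\circ\phi$ has rank 4 or 5, hence rank 4. So
$\im\phi=p^\perp$ for a unique $p\in Q$, and $C$ has rank 2. The kernel of $C$
is spanned by a linear form, which defines a line $\Lambda\subset\p^2$. If
$C=\diag(a,b,0)$, then $\Lambda=(w=0)$, and the values of $\Phi$ on $\Lambda$
span $\phi(E_0)$, where
$$
E_0:=(x_{13}=x_{23}=x_{33}=0)\subset E.
$$
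By (\ref{pull.lem}.2), $q_C$ vanishes on the 3-dimensional space $E_0$, and
$E_0$ contains the radical of $q_C$. This radical is $\phi^{-1}\langle
p\rangle$, and it contains the 1-dimensional kernel of $\phi$. So
$\Phi(\Lambda)$ spans a line $L$ with $p\in L\subset Q$. We obtain a morphism
$\Phi\mapsto(\Lambda,L,p)$ from $R_5$ to the variety $S$ of all such triples.
Clearly $S\simb\p^2\times\OG(\p^1,Q)\times\p^1$.

We compute the fiber over a $K$-point of $S$, for any field $K\supset k$.
Choose coordinates over $K$ such that $\Lambda=(w=0)$,
$p=(1{:}0{:}\cdots{:}0)$,
$$
L=(y_1=y_3=y_4=y_5=0)\qtq{and} q=y_0y_1+y_2y_3-ay_4^2-by_5^2.
\eqno{(\ref{pv.prop}.1)}
$$
For a map in the fiber, $y_1=0$, the entries $y_3,y_4,y_5$ are divisible by
$w$, and $y_2$ is not. The equation $y_2y_3=ay_4^2+by_5^2$ shows that
$w^2\mid y_3$. Also $y_3\neq0$, since $\rank\phi=5$. So we can scale $\Phi$
uniquely to the form
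$$
\Phi=(h:0:a\ell^2+bm^2:w^2:w\ell:wm),
\eqno{(\ref{pv.prop}.2)}
$$
with $h$ quadratic and $\ell,m$ linear. Conversely, if (\ref{pv.prop}.2) has
rank 5, then $m,\ell,w$ are coordinates on $\p^2$. In these coordinates
$C=\diag(a,b,0)$, so $\Phi$ lies in the given fiber. Rank 5 occurs for
$(h,\ell,m)=(u^2,v,u)$. The fiber is therefore a nonempty open subset of the
space $\a^{12}_K$ of triples $(h,\ell,m)$. Since $R_5$ is irreducible, so is
$S$. Taking $K=k(S)$ gives $R_5\simb S\times\p^{12}$, which is the first claim.

Let $\Phi\in\overline{R}_5(k)$ be a morphism. Then $\det C=0$ by
(\ref{pull.lem}.1), so we may assume that $C=\diag(a,b,0)$, where now $a,b$ may
vanish. Again $q$ vanishes on $\phi(E_0)$. This space has dimension $\geq2$,
because $\Phi$ has no base point on $(w=0)$. So $Q$ contains a $k$-line.

Conversely, if $Q$ contains a $k$-line, then (\ref{pv.prop}.1) holds over $k$,
and $(h,\ell,m)=(u^2,v,u)$ gives a morphism in $R_5(k)$. A general line in
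$\p^5$ is spanned by $(1,s_1,0,s_3,s_4,s_5)$ and $(0,s_1',1,s_3',s_4',s_5')$.
The three conditions for it to lie on $Q$ express $s_1$, $s_3'$ and $s_1'+s_3$
in terms of $s_4,s_5,s_4',s_5'$. Hence $\OG(\p^1,Q)\simb\p^5$. \qed

\begin{prop}\label{qp.prop}
$Z\simb\OG(\p^2,Q)\times\p^{17}$. There is a morphism in $Z(k)$ iff $q$ is
split, and then $Z\simb\p^{20}\amalg\p^{20}$.
\end{prop}

Proof. The pairs consisting of a plane in $Q$ and a quadratic map to it form the
projectivization of a vector bundle of rank 18 on $\OG(\p^2,Q)$. This bundle maps
onto $Z$. Where $\rank\phi=3$, the plane is recovered as $\im\phi$. This proves
the first claim. A morphism in $Z(k)$ has $\rank\phi=3$, so it gives a $k$-plane
and $q$ is split. If $q$ is split, then $(u^2:v^2:w^2)$ is a morphism onto a
$k$-plane of $Q$, and $\OG(\p^2,Q)\cong\p^3\amalg\p^3$. \qed

\section{Veronese maps}\label{sec.ver}

\begin{prop}\label{v.prop}
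$R_6\simb T\times Q\times\p^{16}$, and a reflection of $Q$ interchanges the two
geometric components. The set $R_6(k)$ is nonempty iff $-\Delta$ is a square and
$Q(k)\neq\emptyset$, and then $R_6\simb\p^{20}\amalg\p^{20}$.
\end{prop}

Proof. By (\ref{pull.lem}.1), the function
$$
\tau(\Phi):=\frac{\det C}{2\det\phi}
$$
satisfies $\tau^2=-\Delta$. It is unchanged when $\Phi$ is rescaled, so it is a
morphism $R_6\to T$. Composing $\Phi$ with a reflection preserves $C$ and changes
the sign of $\det\phi$, hence the sign of $\tau$.

Write $\Phi=\gamma+w\eta+w^2f$, where $\gamma$ is quadratic in $u,v$, $\eta$ is
linear in $u,v$ and $f\in W$. Expanding $q(\Phi)=0$ in powers of $w$ gives
$$
q(\gamma)=0,\qquad \gamma\cdot\eta=0,
\eqno{(\ref{v.prop}.1)}
$$
$$
\gamma\cdot f=-q(\eta),\qquad \eta\cdot f=0,\qquad q(f)=0.
\eqno{(\ref{v.prop}.2)}
$$
Let $J$ be the set of solutions $(\gamma,\eta)$ of (\ref{v.prop}.1), up to a
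common scalar, such that $\gamma\in U_2$ and the five coefficient vectors of
$\gamma$ and $\eta$ span a nondegenerate hyperplane $H\subset W$. Let
$R\subset\maps_2(\p^2,Q)$ be the open set where $(\gamma,\eta)\in J$.

If $\Phi\in R_6$ and $C=\diag(a,b,c)$, then $\gamma(1,0)\cdot\gamma(0,1)=c\neq0$.
Moreover, $H$ corresponds to $(x_{33}=0)$, on which (\ref{pull.lem}.2) is
nondegenerate. So $R$ meets every $\GL_3$-orbit in $R_6$, and $R\cap R_6$ is
dense in $R_6$. Over $\bar k$ we have $q\cong q_C$ for every invertible $C$,
so $R_6$ and $J$ are not empty.

We first solve (\ref{v.prop}.1). If
$\gamma=u^2\gamma_0+uv\gamma_1+v^2\gamma_2$ is in $U_2$, then the Gram matrix of
the $\gamma_i$ is antidiagonal and invertible, so the $\gamma_i$ are
independent. Every binary quadratic form is therefore $\gamma\cdot y$ for some
$y\in W$, and every binary cubic is $\gamma\cdot\eta$ for some $\eta$. So
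$\gamma\cdot\eta=0$ imposes 4 independent linear conditions on the 12 coordinates
of $\eta$. Thus $J$ is open in a vector bundle of rank 8 over $U_2$, and Lemma
\ref{descent.lem} gives
$$
J\simb U_2\times\p^8\simb Q\times\p^{16}.
$$

Next we solve (\ref{v.prop}.2) for a given $(\gamma,\eta)\in J$. Let $\nu$ span
$H^\perp$ and write $f=f_0+s\nu$ with $f_0\in H$. The first two equations
prescribe the products of $f$ with a basis of $H$. They determine $f_0$ and put
no condition on $s$. The last equation is
$$
q(\nu)s^2+q(f_0)=0.
$$
Here $q(\nu)\neq 0$. Also $s=0$ is not a root, since it would give a map with
$\im\phi=H$, and then $q\circ\phi$ would have rank 5. Hence $R\subset R_6$, and
$R\to J$ is an \'etale double cover. The reflection in $H$ interchanges the two
points of the fiber, so $\tau$ separates them. Therefore
$$
R\to T\times J,\qquad \Phi\mapsto\bigl(\tau(\Phi),(\gamma,\eta)\bigr)
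$$
is a map between \'etale double covers of $J$ that is bijective on geometric
fibers. It is thus an isomorphism, which proves the first assertion.

If $\Phi\in R_6(k)$, then $\tau(\Phi)\in T(k)$ and $\Phi(1,0,0)\in Q(k)$.
Conversely, assume that $q$ is isotropic and $-\Delta$ is a square. Then $q$ is
the sum of a hyperbolic plane and a 4-dimensional form of square determinant,
which we can write as $\langle-a,-b,-c,-ab/c\rangle$. For $C=\diag(a,b,c)$,
formula (\ref{pull.lem}.2) becomes
$$
q_C=\tfrac1c(cx_{11}+ax_{33})(cx_{22}+bx_{33})
-ax_{23}^2-bx_{13}^2-cx_{12}^2-\tfrac{ab}{c}x_{33}^2.
$$
So there is an isometry $\phi:(E,q_C)\to(W,q)$, and it gives a point of
$R_6(k)$. In this case $T$ consists of two $k$-points and $Q\simb\p^4$. \qed

\begin{say}[Proof of Theorems \ref{geom.thm}--\ref{arith.thm}]\label{final.say}
Work first over $\bar k$. By (\ref{factor.lem}--\ref{v.prop}),
$\maps_2(\p^2,Q)$ is the union of five irreducible closed sets: the two
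components of $\overline{R}_6$, the set $\overline{R}_5$, and the two components
of $Z$. Each is birational to $\p^{20}$ and contains a morphism. The class
$\Phi_*[\p^2]=\alpha[A]+\beta[B]$ of a morphism is constant in irreducible
families, and $\alpha+\beta=4$.

On the components of $Z$ the classes are $4[A]$ and $4[B]$. The set
$\overline{R}_5$ is irreducible and stable under reflections, so its class is
$2[A]+2[B]$. For $R_6$ it is enough to compute one example, since a reflection
interchanges its components. Let $C$ have entries $0$ on the diagonal and $1$
elsewhere. Then $\det C=2$, so we may identify $(W,q)$ with $(E,q_C)$ and take
$\phi$ to be the identity. The diagonal matrices form a plane in $Q$. Its
preimage in $\p^2$ is $(uv=uw=vw=0)$, which is three reduced points. So the two
classes are $3[A]+[B]$ and $[A]+3[B]$.

The five classes are distinct, so no morphism lies in two of the five sets.
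Hence these sets are the irreducible components, and the morphisms are dense in
each. By Lemma \ref{factor.lem}, the morphisms in $\overline{R}_6$ lie in $R_6$,
and those in $\overline{R}_5$ have singular image. The latter image is a
projection of a Veronese surface, since $\Phi$ factors through $\phi$. A morphism
in $Z$ is finite, so it maps onto a plane. This proves Theorem \ref{geom.thm}.

Over any field $k$ we now have $\maps_V=\overline{R}_6$,
$\maps_V^\circ=R_6$, $\maps_{PV}=\overline{R}_5$ and $\maps_{QP}=Z$. The three
parts of Theorem \ref{arith.thm} are therefore Propositions \ref{v.prop},
\ref{pv.prop} and \ref{qp.prop}. \qed
\end{say}

\end{document}
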